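# Sharp comparisons of Wald regions after mean and median bias reduction in generalized linear models

Claude

*Autonomous unpublished manuscript*

## Abstract

In normal linear regression, Kosmidis, Kenne Pagui and Sartori showed that the Wald interval from median bias reduction is typically closer to the exact Student interval than the one from mean bias reduction. They asked whether this persists in other generalized linear models.

This paper extends their comparison to confidence regions of every dimension and determines its range. Median bias reduction is closer, in both size and coverage, for every dimension, every sample size and every confidence level of at least 1/2. The constant 1/2 cannot be lowered. The proof rests on a new monotonicity property of F quantiles, which also settles a step that had only been checked numerically.

The question about other models is answered to order $n^{-1}$ for replicated designs, through a necessary and sufficient condition. In gamma log-linear regression, the mixed adjustment improves on mean bias reduction for every design and every dispersion. Examples show that this fails for median bias reduction, and that it fails for the mixed adjustment in general models.

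## 1 Introduction

Inference in generalized linear models (GLMs) is most often based on Wald intervals, whose length depends on an estimate of the dispersion parameter $\phi$. Maximum likelihood (ML) tends to underestimate $\phi$. Common remedies are mean bias reduction (BR; Firth, 1993) and median BR (Kenne Pagui et al., 2017). Kosmidis, Kenne Pagui and Sartori (2020), henceforth KKS, develop both for GLMs. They also propose mixed BR, which reduces the mean bias of the regression estimates and the median bias of the dispersion estimate.

Theorem 3.1 of KKS concerns a single coefficient of a normal linear model with $\nu$ residual degrees of freedom, at confidence level $1-\alpha$. It states that:

- the ML interval lies inside the mean BR interval, which lies inside both the exact and the median BR intervals;
- the median BR interval lies inside the exact one for $\alpha<0.35562$;
- the median BR interval is closer in length to the exact one than the mean BR interval is, if $\nu>1$ or $\alpha<0.62647$.

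The second statement depends on a numerical observation, namely that a certain critical value of $\alpha$ increases with $\nu$. Regions for several parameters are not covered, and other GLMs are left as an open question.

**Example 1.1:** Take a normal linear model with 18 observations and 4 coefficients, and a nominally 95% Wald region for two of them. If the residual sum of squares is divided by $d$, the coverage is $1-(1+5.991/d)^{-7}$. This is 86.6% for ML, 91.7% for mean BR and 92.6% for median BR. The results below show that the same ordering holds, with all three below the nominal level, for every sample size and every dimension of the region.

The main tool is Theorem 3.1 below. It shows that the correction to the degrees of freedom that would make a Wald region exact increases with $\nu$. As the dimension of the region tends to infinity, this property reduces to non-strict forms of two known results on the gamma distribution. These are the monotonicity of its mean minus its median (Berg and Pedersen, 2006), and the monotonicity of shifted tail probabilities (Pinelis, 2021). From those papers we borrow the device of pairing the two points at which $s-\log s$ takes a given value. Finite dimensions need a further inequality, Lemma A.2.

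Related bounds are those of Wallace (1959) for Student's distribution and of Lyon (2026) for the median of the beta distribution. The latter concern the single level $\alpha=1/2$. For GLMs, expansions of order $n^{-1}$ for several test statistics based on ML are reviewed in Vargas et al. (2014), and Di Caterina and Kosmidis (2019) correct the location of Wald statistics. We are not aware of an earlier result that orders the coverage errors of mean, median and mixed BR outside the normal linear model.

Section 2 sets up the estimators and the regions. Section 3 gives exact results for normal linear models, and Section 4 treats other models with unknown dispersion. Section 5 is a short discussion.

## 2 Bias reduction and Wald regions

### 2.1 Adjusted score equations

We consider normal, gamma and inverse Gaussian responses. An observation with mean $\mu$ and weight $m$ has variance $\phi V(\mu)/m$ and density

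$$
\exp\left\{-\frac{m\,\mathrm{dev}(y,\mu)}{2\phi}-\frac12a\left(-\frac m\phi\right)+c_2(y)\right\},\tag{1}
$$

where $\mathrm{dev}$ is the unit deviance. Here $a(-t)=2\{\log\Gamma(t)-t\log t+t\}$ for the gamma family, and $a(-t)=\log(2\pi/t)$ for the other two.

The responses $Y_1,\dots,Y_n$ are independent with unit weights. Their linear predictors are $\eta_i=x_i^\top\beta$, where $x_i^\top$ is the $i$th row of a full rank $n\times p$ matrix $X$. Let $d_i$ and $d_i'$ be the first two derivatives of $\mu_i$ with respect to $\eta_i$, and put

$$
w_i=d_i^2/V(\mu_i),\qquad W=\mathrm{diag}(w_i),\qquad \Sigma=(X^\top WX)^{-1},\qquad h_i=w_ix_i^\top\Sigma x_i .
$$

With the derivatives of $a$ evaluated at $-1/\phi$, define

$$
\rho(\phi)=a',\qquad \sigma=\phi^2/a'',\qquad \kappa=a'''/(\phi a''),\qquad \delta=2-2\kappa/3 .
$$

For normal and inverse Gaussian responses, $\sigma=1$ and $\delta=2/3$. The adjusted score equations in Section 2 of KKS can be written as

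$$
\sum_i x_i\left\{\frac{d_i(y_i-\mu_i)}{V(\mu_i)}+\phi\frac{h_id_i'}{2d_i}\right\}+\iota_\beta\,\phi X^\top WXu=0,\tag{2}
$$

$$
\sum_i\mathrm{dev}(y_i,\mu_i)-n\rho(\phi)+\phi(p-2+\kappa+\iota_\phi\delta)=0,\tag{3}
$$

where

$$
u_j=\frac1{\Sigma_{jj}}\sum_iw_i(\Sigma x_i)_j^3\left\{\frac{d_iV'(\mu_i)}{6V(\mu_i)}-\frac{d_i'}{2d_i}\right\}.
$$

The pair $(\iota_\beta,\iota_\phi)$ is $(0,0)$ for mean BR, $(1,1)$ for median BR and $(0,1)$ for mixed BR. We mark the three methods by $*$, $\dagger$ and $\ddagger$, respectively.

### 2.2 Wald regions

Let $\psi=C\beta$, where $C$ is a $q\times p$ matrix of rank $q$. Throughout, $P_q$ and $f_q$ are the distribution function and density of $\chi^2_q$, and $x$ is its quantile of level $1-\alpha$. The Wald region from estimates $(\tilde\beta,\tilde\phi)$ is

$$
\left\{\psi:(C\tilde\beta-\psi)^\top\{C\Sigma(\tilde\beta)C^\top\}^{-1}(C\tilde\beta-\psi)\le x\tilde\phi\right\}.\tag{4}
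$$

## 3 Inference in normal linear regression models

### 3.1 The exact correction to the degrees of freedom

In the normal linear model all methods estimate $\beta$ by least squares. Known weights can be absorbed by rescaling. Let $\nu=n-p$, let RSS be the residual sum of squares, and write $R_c$ for region (4) with $\tilde\phi=\mathrm{RSS}/(\nu-c)$, where $c<\nu$. ML, mean BR and median BR give

$$
\hat R=R_{-p},\qquad R^*=R_0,\qquad R^\dagger=R_{2/3}.
$$

These ellipsoids have the same centre and shape. We call $r_c=\{x/(\nu-c)\}^{1/2}$ the radius of $R_c$. The exact region $R^E$ uses the quantile $F_{q,\nu;1-\alpha}$ of the F distribution, and it equals $R_c$ when $c$ is

$$
c(q,\nu,\alpha)=\nu\left(1-\frac{x}{qF_{q,\nu;1-\alpha}}\right).
$$

This definition makes sense for all real $\nu>0$.

**Theorem 3.1:** *Let $q\ge1$ and $\nu>0$.*

*(i) The function $c(q,\nu,\alpha)$ is continuous and strictly decreasing in $\alpha$.*

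*(ii) If $\alpha\le1/2$, or if $c(q,\nu,\alpha)\ge2/3$, then $c(q,\nu',\alpha)>c(q,\nu,\alpha)$ for every $\nu'>\nu$.*

*(iii) As $\nu\to\infty$, $c(q,\nu,\alpha)\to(x-q+2)/2$. For $\nu\ge1$ and $\alpha\le1/2$,*

$$
\frac12<c(q,\nu,\alpha)<\frac{x-q+2}2 .
$$

The limit in (iii) is classical. The new content is the monotonicity in $\nu$ and the bounds that follow from it.

### 3.2 Comparison of mean and median bias reduction

We say that $R^\dagger$ is *closer in radius* if its radius is strictly nearer than that of $R^*$ to the radius of $R^E$. It is *closer in coverage* if its coverage is strictly nearer than that of $R^*$ to $1-\alpha$. Define $\bar c_\nu$ by

$$
2(\nu-\bar c_\nu)^{-1/2}=\nu^{-1/2}+(\nu-2/3)^{-1/2}.
$$

**Theorem 3.2:** *Let $q\ge1$ and $\nu\ge1$ be integers.*

*(i) There is a threshold $\alpha^\dagger(q,\nu)$ such that $R^\dagger\subseteq R^E$ if and only if $\alpha\le\alpha^\dagger(q,\nu)$. It increases strictly with $\nu$, to the limit $P(\chi^2_q>q-2/3)>1/2$. Its minimum over all $q$ and $\nu$ is $\alpha^\dagger(1,1)\approx0.35562$.*

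*(ii) For every $\alpha\le1/2$, we have $\hat R\subset R^*\subset R^E$, and $R^\dagger$ is closer in both radius and coverage. For each $\alpha>1/2$ there are $q$ and $\nu$ for which $R^E\subset R^*$ and $R^\dagger$ is closer in neither sense.*

*(iii) For given $q$, $\nu$ and $\alpha$, $R^\dagger$ is closer in radius if and only if $c(q,\nu,\alpha)>\bar c_\nu$. If $q=1$ and $\nu\ge2$, it is closer in both senses for every $\alpha$.*

The proofs of Theorems 3.1 and 3.2 are in the Appendix.

The constant of KKS is therefore valid in every dimension, and it is sharp only for $q=\nu=1$. Some values of the threshold are given below.

| $\alpha^\dagger(q,\nu)$ | $\nu=1$ | $\nu=2$ | $\nu\to\infty$ |
|---|---|---|---|
| $q=1$ | 0.356 | 0.467 | 0.564 |
| $q=2$ | 0.386 | 0.466 | 0.513 |

Their other constant, $0.62647$, solves $c(1,1,\alpha)=\bar c_1$.

Theorem 3.1 also identifies the best corrections that do not depend on $\nu$. For $\alpha\le1/2$, the inclusion $R_c\subseteq R^E$ holds for all $\nu\ge1$ exactly when $c\le c(q,1,\alpha)$. The reverse inclusion holds for all $\nu>\max(c,0)$ exactly when $c\ge(x-q+2)/2$.

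## 4 Inference with mixed adjustments in dispersion models

### 4.1 Coverage to second order

Exact regions are not available for general GLMs, so we compare coverages.

Let $X_0$ be a full rank $k\times p$ matrix, and let $X$ contain each row of $X_0$ exactly $m$ times, so that $n=km$. Rows of $X_0$ may coincide, which allows unequal replication. We let $m\to\infty$ with everything else fixed. The link is assumed to be infinitely differentiable, with nonzero derivative, near the true means. The estimators are the consistent roots of (2) and (3).

**Theorem 4.1:** *For normal, gamma or inverse Gaussian responses and any such link, the regions from mean, mixed and median BR have coverage*

$$
1-\alpha-\frac{xf_q(x)}n\,\mathcal E+o(n^{-1}),
$$

*where $\mathcal E$ is, respectively,*

$$
\mathcal E^*=\sigma\,\frac{x-q+2}2+\phi\Delta^*,\qquad
\mathcal E^\ddagger=\mathcal E^*-\sigma\delta,\qquad
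\mathcal E^\dagger=\mathcal E^\ddagger+\phi(\Delta^\dagger-\Delta^*).
$$

*Here $0<\delta\le2/3$, and the constants $\Delta^*$ and $\Delta^\dagger$ do not depend on $\phi$. The terms $\phi\Delta^*$ and $\phi\Delta^\dagger$ are the values of $\mathcal E$ for mean and median BR when $\phi$ is known.*

*Consequently, $|\mathcal E^\ddagger|<|\mathcal E^*|$ if and only if*

$$
\sigma(x-q+2-\delta)+2\phi\Delta^*>0.\tag{5}
$$

*For $\alpha\le1/2$ and all sufficiently small $\phi$, both $\mathcal E^\ddagger$ and $\mathcal E^\dagger$ lie in $(0,\mathcal E^*)$.*

Condition (5) can fail for a standard link at a standard level.

**Example 4.1:** Take normal responses with common mean $\mu$ and the log link, so that $k=p=q=1$. The Appendix shows that

$$
\Delta^*=\frac{3x^2-10x-9}{12\mu^2},\qquad \Delta^\dagger=\frac{3x^2-16x}{12\mu^2}.
$$

At $\alpha=0.05$ this gives $\mathcal E^*\approx2.421-0.262\,\phi/\mu^2$. If $\phi\ge10\mu^2$, then $\mathcal E^\dagger<\mathcal E^\ddagger<\mathcal E^*<0$. All three intervals overcover, and mean BR is the most accurate.

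### 4.2 Gamma log-linear regression

KKS study gamma regression with the log link by simulation. For this model the sign of $\Delta^*$ can be determined for all designs at once.

With $\Sigma_0=(X_0^\top X_0)^{-1}$, define the orthogonal projections

$$
H=X_0\Sigma_0X_0^\top,\qquad G=X_0\Sigma_0C^\top(C\Sigma_0C^\top)^{-1}C\Sigma_0X_0^\top .
$$

Let $h$ and $g$ be their diagonals, and put

$$
B_1=\tfrac12h^\top g-\tfrac14\sum_{i,j}H_{ij}^2G_{ij},\qquad
B_2=\tfrac14g^\top g,\qquad
B_3=\tfrac18g^\top Gg+\tfrac1{12}\sum_{i,j}G_{ij}^3 .
$$

**Theorem 4.2:** *Consider gamma responses with the log link.*

*(i) For every $X_0$, $C$ and $\alpha$, with $t=x/(q+2)$,*

$$
\Delta^*=\frac{2k}q\left\{B_1+B_2(t-1)+B_3\left(\frac{q+2}{q+4}t^2-2t+1\right)\right\}>0.\tag{6}
$$

*Hence, for every design and every $\phi$, we have $0<\mathcal E^\ddagger<\mathcal E^*$ whenever $x\ge q-2/3$, and in particular whenever $\alpha\le1/2$. If $q=1$, then $|\mathcal E^\ddagger|<\mathcal E^*$ for every $\alpha$.*

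*(ii) Let $\psi=\beta_j$, and let $s$ be the $j$th column of $X_0\Sigma_0$ scaled to unit length. Then*

$$
\Delta^\dagger-\Delta^*=\frac{k(2x-5)}{36}\Big(\sum_is_i^3\Big)^2 .
$$

*So if $x>5/2$, which includes all $\alpha\le0.11$, then $\mathcal E^\dagger\ge\mathcal E^\ddagger$ for every design. At each such level and for every $\phi$, there are designs with $\mathcal E^\dagger>\mathcal E^*$.*

The proofs of Theorems 4.1 and 4.2 are in the Appendix.

## 5 Discussion

Median and mixed BR coincide in the normal linear model, so the theorem of KKS could be attributed to either method. Theorem 4.2 shows that, in gamma log-linear regression, it is mixed BR that inherits the advantage for all designs. KKS recommend mixed BR on grounds of invariance, and this result adds a reason based on coverage.

The results of Section 3 are exact. Those of Section 4 hold to order $n^{-1}$ under replication, and we make no finite-sample claim there. The sign of $\Delta^*$ over all designs has been settled only for the gamma log-linear model. Example 4.1 shows that it is not the same for all GLMs.

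## Appendix

Auxiliary notation is local to the proof in which it appears, except for the functions defined next.

### Two lemmas

For real $v$, with values at $0$ defined by continuity, let

$$
\zeta(v)=\frac v{1-e^{-v}},\qquad K(v)=\log\frac{e^v-1}v,\qquad \theta=K',\qquad \lambda=\log\frac\theta{1-\theta}.
$$

The function $K$ is the cumulant generating function of the uniform distribution on $(0,1)$. So $\theta$ is strictly increasing with values in $(0,1)$, $\theta(-v)=1-\theta(v)$, and $K''$ is even.

The function $\zeta(v)=v/2+(v/2)\coth(v/2)$ is an increasing convex bijection from $\mathbb R$ onto $(0,\infty)$, with $\zeta(0)=1$. It satisfies

$$
\zeta(v)=1+v\theta(v)=e^{v-K(v)}=v+\zeta(-v)=e^v\zeta(-v),\qquad \zeta'/\zeta=1-\theta .
$$

In particular, $\zeta-\log\zeta$ is even, and it is strictly increasing on $(0,\infty)$.

**Lemma A.1:** *On $[0,\infty)$, $\lambda$ is strictly concave, with $\lambda(0)=0$ and $\lambda'(0)=1/3$, and $\theta$ is concave.*

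*Proof.* The values at $0$ follow from $\theta(0)=1/2$ and $\theta'(0)=1/12$. Direct differentiation gives $\theta'=\theta(1-\theta)-(2\theta-1)/v$, which is equivalent to $v(1-\lambda')=2\sinh\lambda$. Differentiating twice more,

$$
v\lambda'''+2(1+\cosh\lambda)\lambda''=-2(\lambda')^2\sinh\lambda<0\qquad(v>0).
$$

Since $\lambda$ is odd, $\lambda''(0)=0$. Suppose that $\lambda''(v_1)\ge0$ for some $v_1>0$. Then $\lambda''$ attains its maximum over $[0,v_1]$ at a positive point. At that point $\lambda''\ge0$ and $\lambda'''\ge0$, contradicting the display.

Finally, $\theta=1/(1+e^{-\lambda})$ is an increasing concave function of $\lambda\ge0$, so $\theta$ is concave. ∎

Let $U=\zeta^{-1}(\chi^2_q/x)$. For $w>0$ define

$$
N_+(w)=P(0<U<w),\qquad N_-(w)=P(-w<U<0),\qquad L=\log(N_-/N_+).
$$

**Lemma A.2:** *(i) If $x\le q-2/3$, then $L<0$ everywhere. If $\alpha\le1/2$, then $x>q-2/3$ and $L>0$ everywhere.*

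*(ii) At any $w$ with $L(w)>0$, we have $wL'(w)\le L(w)$.*

*Proof.* The density of $U$ is $f(v)\propto\zeta(v)^{q/2}e^{-x\zeta(v)/2}\{1-\theta(v)\}$. It has three properties on $v\ge0$.

(a) The function $M(v)=\log\{f(-v)/f(v)\}=(x-q)v/2+\lambda(v)$ is strictly concave, with $M(0)=0$ and $M'(0)=(x-q+2/3)/2$.

(b) The function $\log f(-v)=\text{const}-qK(v)/2-x\zeta(-v)/2+\log\theta(v)$ is concave.

(c) The product $f(v)f(-v)$ is decreasing. Indeed, $\zeta(v)\zeta(-v)=\{(v/2)/\sinh(v/2)\}^2$ and $\theta(1-\theta)$ decrease, while $\zeta(v)+\zeta(-v)=v\coth(v/2)$ increases.

*Part (i).* The difference $N_--N_+$ starts at $0$, has derivative $f(w)\{e^{M(w)}-1\}$, and tends to $1-2\alpha$. If $x\le q-2/3$, then by (a) it is strictly decreasing, so $L<0$ and $\alpha>1/2$. If $\alpha\le1/2$, it must therefore increase at first. After that it can only continue to increase, or turn once and decrease strictly to its nonnegative limit. So it is positive throughout.

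*Part (ii).* Fix $w$ and write $L=L(w)>0$ and $b=M(w)$. Let $\pi(s)=wf(-ws)/N_-(w)$, a probability density on $[0,1]$. Then

$$
wL'(w)=\pi(1)(1-e^{L-b}).\tag{7}
$$

The claim is immediate if $b\le L$, so assume that $b>L$.

By (a), $M(ws)\ge bs$ on $[0,1]$. Since $f(-v)^2=f(v)f(-v)e^{M(v)}$, property (c) gives $\pi(s)\ge\pi(1)e^{-b(1-s)/2}$. Integrating over $s$ yields $\pi(1)\le\zeta(b/2)$. Hence $\pi(1)=\zeta(\tau)$ for some $\tau\le b/2$.

The density $\pi_\tau(s)=e^{\tau s-K(\tau)}$ on $[0,1]$ also equals $\zeta(\tau)$ at $s=1$. By (b), $\log(\pi/\pi_\tau)$ is concave, and it vanishes at $1$. So the set $\{\pi\ge\pi_\tau\}$ is an interval ending at $1$, and $\pi$ is stochastically at least as large as $\pi_\tau$. Therefore

$$
e^{-L}=\int_0^1\pi(s)e^{-M(ws)}ds\le\int_0^1\pi(s)e^{-bs}ds\le\int_0^1\pi_\tau(s)e^{-bs}ds=e^{K(\tau-b)-K(\tau)}.
$$

Thus $L\ge L_0:=K(\tau)-K(\tau-b)$, and (7) gives

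$$
wL'(w)\le\zeta(\tau)(1-e^{L_0-b})=\zeta(\tau)-\zeta(\tau-b).
$$

Now $(\zeta-K)'(v)=vK''(v)$, so $\zeta-K$ is even and increases with $|v|$. Since $b>0$ and $\tau\le b/2$, we have $|\tau|\le|\tau-b|$. It follows that $\zeta(\tau)-\zeta(\tau-b)\le L_0\le L$. ∎

### Proof of Theorem 3.1

The coverage of $R_c$ is $P\{(\nu-c)\chi^2_q/\chi^2_\nu\le x\}$, with independent chi-squared variables. It increases strictly with $c$, and equals $1-\alpha$ at $c=c(q,\nu,\alpha)$.

*Part (i).* Fix $c<\nu$. The logarithm of the ratio of the densities of $(\nu-c)\chi^2_q/\chi^2_\nu$ and $\chi^2_q$ at $s$ is

$$
\text{const}+\frac s2-\frac{q+\nu}2\log\left(1+\frac s{\nu-c}\right).
$$

This is strictly convex, so it has at most two zeros. The two distribution functions agree at $0$ and at $\infty$. By Rolle's theorem they agree at no more than one other point.

Hence the continuous function $\alpha\mapsto c(q,\nu,\alpha)$ is one-to-one. It is less than $\nu$, and it tends to $\nu$ as $\alpha\to0$, because the F distribution has a polynomial tail. So it is decreasing.

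*Part (ii).* Fix $q$, $\alpha$ and $c$, and let $\nu>\max(c,0)$ vary. Let $U'=\zeta^{-1}\{\chi^2_\nu/(\nu-c)\}$ be independent of $U$. Its density is

$$
A(\nu)\,\zeta(v)^{c/2}\{1-\theta(v)\}\,e^{-(\nu-c)\ell(v)},\qquad \ell=(\zeta-\log\zeta)/2,
$$

with $A(\nu)>0$. The coverage of $R_c$ minus $1-\alpha$ is $P(U\le U')-P(U\le0)$. Pairing the values $w$ and $-w$ of $U'$, and using that $\ell$ is even, this difference equals

$$
A(\nu)\int_0^\infty e^{-(\nu-c)\ell(w)}j(w)\,dw,\tag{8}
$$

where

$$
j(w)=\zeta(-w)^{c/2}\theta(w)N_+(w)\{e^{\Lambda(w)}-e^{L(w)}\},\qquad \Lambda(w)=cw/2-\lambda(w).
$$

The function $j$ does not depend on $\nu$. By Lemma A.1, $w\Lambda'(w)>\Lambda(w)$ for $w>0$, and $\Lambda>0$ if $c\ge2/3$.

Now take $c=c(q,\nu_0,\alpha)$, where $\alpha\le1/2$ or $c\ge2/3$. At any positive zero of $\Lambda-L$, the common value of $\Lambda$ and $L$ is positive. This follows from Lemma A.2(i) in the first case, and from $\Lambda>0$ in the second. By Lemma A.2(ii), at such a zero

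$$
w\Lambda'>\Lambda=L\ge wL'.
$$

So $\Lambda-L$ has positive derivative at each of its zeros, and hence has at most one zero. Since (8) vanishes at $\nu_0$, there is exactly one zero $w_0$, and $j$ changes there from negative to positive.

For $\nu>\nu_0$, the integral in (8) multiplied by $e^{(\nu-\nu_0)\ell(w_0)}$ equals

$$
\int_0^\infty\left[e^{-(\nu-\nu_0)\{\ell(w)-\ell(w_0)\}}-1\right]e^{-(\nu_0-c)\ell(w)}j(w)\,dw.
$$

This is negative, because $\ell$ is increasing. Thus $R_c$ undercovers at $\nu$, which means that $c(q,\nu,\alpha)>c$.

*Part (iii).* Taylor's theorem and $xf_q'(x)=(q-2-x)f_q(x)/2$ give

$$
P_q\{x(1+\eta)\}=1-\alpha+xf_q(x)\left\{\eta-\frac{x-q+2}4\eta^2\right\}+O(|\eta|^3).\tag{9}
$$

Take $1+\eta=\chi^2_\nu/(\nu-c)$ with $c$ fixed. Then $R_c$ has coverage $1-\alpha+xf_q(x)\{c-(x-q+2)/2\}/\nu+o(1/\nu)$. This proves the limit, and the upper bound follows from (ii).

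By (i) and (ii), the lower bound needs to be checked only at $\nu=1$ and $\alpha=1/2$. Let $x_q$ be the median of $\chi^2_q$, so that $x_1<0.455$ and $x_2=2\log2$. Put $D(q,\nu)=\nu-c(q,\nu,1/2)$. This is $x_q$ divided by the median of $\chi^2_q/\chi^2_\nu$. Therefore

$$
D(q,1)D(1,q)=x_qx_1,\qquad D(1,1)=x_1<1/2 .
$$

Also $D(q,\nu)\to x_\nu$ as $q\to\infty$, so (ii) shows that $\nu-x_\nu$ is nondecreasing. Hence

$$
x_q\le q-2+2\log2<q-0.613\qquad(q\ge2).\tag{10}
$$

The upper bound already proved gives $D(1,q)>q-(x_1+1)/2>q-0.728$. For $q\ge2$, then,

$$
D(q,1)<0.455\,\frac{q-0.613}{q-0.728}<\frac12 . \qquad ∎
$$

### Proof of Theorem 3.2

*Part (i).* The inclusion $R^\dagger\subseteq R^E$ means that $c(q,\nu,\alpha)\ge2/3$. This holds for small $\alpha$, since $c(q,\nu,\alpha)\to\nu\ge1$. It fails when $x\le q-2/3$, because then $L<0<\Lambda$ for $c=2/3$, and (8) is positive.

Theorem 3.1(i) now gives the threshold. Theorem 3.1(ii) shows that it increases strictly with $\nu$, and Theorem 3.1(iii) gives its limit. The limit exceeds $1/2$ by Lemma A.2(i).

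It remains to minimize $\alpha^\dagger(q,1)$. For $q=1$ the threshold solves $\cot(\pi\alpha/2)=\sqrt{3x}$. At $\alpha=0.36$ the two sides are $1.576$ and $1.585$, so $\alpha^\dagger(1,1)<0.36$.

We show that $\alpha^\dagger(q,1)>0.36$ for $q\ge2$. When $\nu=1$, the region $R^\dagger$ fails to cover with probability $P\{t_q^2<q/(3x)\}$, where $t_q$ is a Student variable with $q$ degrees of freedom. It suffices to find some $\alpha\ge0.36$ at which this probability exceeds $\alpha$.

- For $q=2$, take $x=2$. Then $\alpha=e^{-1}\approx0.368$, and the probability is $7^{-1/2}\approx0.378$.
- For $q=3$, take $x=3$. Then $\alpha\approx0.3916$, and the probability is $(2/\pi)\{\arctan(1/3)+3/10\}\approx0.3958$.

For $q\ge4$, take $\alpha=0.36$. The density of $\chi^2_q/q$ is proportional to $s^{-1}e^{-q(s-\log s)/2}$, so its conditional law on $(1,\infty)$ decreases stochastically with $q$. Also $P(\chi^2_q>q)<1/2$ by (10). Hence

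$$
P(\chi^2_q>5q/4)<\frac12\,\frac{P(\chi^2_4>5)}{P(\chi^2_4>4)}=\frac7{12}e^{-1/2}<0.36,
$$

so $x<5q/4$. For fixed $s>0$, $P(|t_q|>s)$ decreases with $q$ (see Pinelis, 2011). The probability of not covering is therefore at least $P(t_4^2<4/15)=47/128>0.36$.

*Parts (ii) and (iii).* Let $r_E$ be the radius of $R^E$. Since $r_0<r_{2/3}$, the region $R^\dagger$ is closer in radius exactly when $(r_0+r_{2/3})/2<r_E$. This is the condition $c(q,\nu,\alpha)>\bar c_\nu$.

The number $\nu-\bar c_\nu$ is the power mean of order $-1/2$ of $\nu$ and $\nu-2/3$. That mean is superadditive, so $\bar c_\nu$ is nonincreasing. Moreover,

$$
\bar c_1=2\sqrt3-3<\tfrac12,\qquad \bar c_2=32\sqrt6-78<0.39 .
$$

For $\alpha\le1/2$, Theorem 3.1(iii) therefore gives both $R^*\subset R^E$ and closeness in radius.

For $q=1$, the ratio of the Student and normal densities at zero gives

$$
\lim_{\alpha\to1}c(1,\nu,\alpha)=\nu-2\left[\Gamma\{(\nu+1)/2\}/\Gamma(\nu/2)\right]^2 .
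$$

Watson (1959) shows that $\{\Gamma(s+1)/\Gamma(s+1/2)\}^2-s$ decreases for $s>-1/2$. So the limit increases with $\nu$, and for $\nu\ge2$ it is at least $2-\pi/2>\bar c_2$. By Theorem 3.1(i), closeness in radius then holds for all $\alpha$.

As a function of the radius $r$, the coverage $\Pi(r)$ has derivative proportional to $r^{q-1}(1+r^2)^{-(q+\nu)/2}$. It is therefore concave where $r^2\ge(q-1)/(\nu+1)$. This range contains $[r_0,\infty)$ if $q=1$. It also does so if $\alpha\le1/2$, since then $x>q-2/3$. In both cases closeness in radius implies

$$
\tfrac12\{\Pi(r_0)+\Pi(r_{2/3})\}\le\Pi\{(r_0+r_{2/3})/2\}<1-\alpha,
$$

which is closeness in coverage.

Finally, let $\alpha>1/2$. The central limit theorem gives $x<q-2$ for large $q$. Then $c(q,\nu,\alpha)<0$ for large $\nu$, and so $R^E\subset R^*\subset R^\dagger$. ∎

### Proof of Theorem 4.1

Put $\epsilon=(\phi/m)^{1/2}$. We write $\tilde O(\epsilon^j)$ for a quantity bounded by a constant times $\epsilon^j$ times a power of $\log(1/\epsilon)$.

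*Step 1: decomposition of the deviance.* Let $\bar Y_i$ be the mean of the $m$ responses at the $i$th row of $X_0$. It has density (1) with weight $m$. The total deviance is $D_0+m\sum_i\mathrm{dev}(\bar Y_i,\mu_i)$, where $D_0$ is the deviance about the group means.

The conditional density of the sample given $\bar Y$ is

$$
\exp\{-D_0/(2\phi)-na(-1/\phi)/2+ka(-m/\phi)/2\}
$$

times a factor free of the parameters. It integrates to one for every $\phi$, and so

$$
\log\mathrm E(e^{sD_0}\mid\bar Y)=\frac n2\{a(2s-1/\phi)-a(-1/\phi)\}-\frac k2\{a(2ms-m/\phi)-a(-m/\phi)\}.
$$

This recovers the classical independence of $D_0$ and $\bar Y$ (see Jørgensen, 1997). It also shows that $D_0$ has mean $n\rho(\phi)-k\phi+O(n^{-1})$, variance $2n\phi^2/\sigma+O(1)$, and higher cumulants of order $n$.

Define $\eta$ by $\rho\{\phi(1+\eta)\}=D_0/n$. Let $Z$ be the vector with components $(\bar Y_i-\mu_i)/\{\epsilon V(\mu_i)^{1/2}\}$. We work on the event

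$$
|Z|\le\log(1/\epsilon),\qquad |\eta|\le\epsilon\log(1/\epsilon).
$$

By Chernoff's bound, its complement has probability smaller than any power of $\epsilon$. Since $\rho'=1/\sigma$ and $\phi\rho''=(\kappa-2)/\sigma$, a Taylor expansion of $\rho^{-1}$ gives, for expectations over this event,

$$
\mathrm E\eta=-\sigma(k+\kappa-2)/n+o(n^{-1}),\qquad \mathrm E\eta^2=2\sigma/n+o(n^{-1}).\tag{11}
$$

*Step 2: expansion of the estimators.* After division by $m$, equations (2) and (3) are smooth in the parameters and in $(\bar Y,D_0/n,1/m)$. At the limiting values their Jacobian in $(\beta,\phi)$ is block diagonal and nonsingular. The implicit function theorem gives the root $(\tilde\beta,\tilde\phi)$. By (2), $\tilde\beta$ is a fixed smooth function of $(\bar Y,\tilde\phi/m)$.

Rotate $Z$ into blocks $(Z_1,Z_2,Z_3)$ of dimensions $q$, $p-q$ and $k-p$. Here $Z_1$ is the linear approximation to the standardized estimator of $\psi$, and $Z_3$ is the residual component. Then $m\sum_i\mathrm{dev}(\bar Y_i,\tilde\mu_i)=\phi|Z_3|^2+\tilde O(\epsilon)$. Equation (3) gives $\tilde\phi/\phi=1+\eta'+\tilde O(\epsilon^3)$, where

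$$
\eta'=\eta+\frac\sigma n\left(|Z_3|^2+p-2+\kappa+\iota_\phi\delta\right).
$$

Let $T=\{\phi C\Sigma(\tilde\beta)C^\top\}^{-1/2}C(\tilde\beta-\beta)$, so that region (4) covers when $|T|^2\le x\tilde\phi/\phi$. The vector $\epsilon T$ is a fixed smooth function of $(\epsilon Z,\epsilon^2\tilde\phi/\phi)$ that vanishes at the origin. Hence

$$
T=T_0+\epsilon\eta t_0+\tilde O(\epsilon^3),\qquad T_0=Z_1+\epsilon t_1(Z)+\epsilon^2t_2(Z).
$$

Here $t_0$ is a constant, $t_1$ is an even polynomial and $t_2$ is a polynomial. None of them depends on $\phi$ or $\iota_\phi$. When $\phi$ is known, the statistic is $T_0+\tilde O(\epsilon^3)$.

*Step 3: coverage.* Expand (1) about the true means. Up to an $L^1$ error $\tilde O(\epsilon^3)$, the density of $Z$ has the form

$$
\varphi\,(1+\epsilon p_1+\epsilon^2p_2),
$$

where $\varphi$ is the standard normal density on $\mathbb R^k$, the $p_j$ are polynomials free of $\phi$, and $p_1$ is odd.

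For small $\epsilon$, the map $Z\mapsto(T_0,Z_2,Z_3)$ is a diffeomorphism on $|Z|\le\log(1/\epsilon)$. Since $t_1$ is even, the density of its image has the same form, again with $p_1$ odd. From now on $p_1$ and $p_2$ refer to this density.

Define $\Delta$ by

$$
k\int_{|T_0|^2\le x}\varphi\,p_2=-xf_q(x)\Delta .
$$

Then $\Delta$ is free of $\phi$. Since $\epsilon^2=k\phi/n$, the coverage with known $\phi$ is $1-\alpha-xf_q(x)\phi\Delta/n+o(n^{-1})$. This defines $\Delta^*$ and $\Delta^\dagger$.

For unknown $\phi$, condition on $\eta$, which is independent of $Z$. Up to probability $\tilde O(\epsilon^3)$, the covering event is $|T_0+\epsilon\eta t_0|^2\le x(1+\eta')$. We integrate the three terms of the density over it.

- The event differs from the symmetric set $\{|T_0|^2\le x(1+\eta)\}$ by Gaussian measure $\tilde O(\epsilon^2)$. As $p_1$ is odd, its term contributes $\tilde O(\epsilon^3)$.
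- The event differs from $\{|T_0|^2\le x\}$ by Gaussian measure $\tilde O(\epsilon)$. So the $p_2$ term contributes $-xf_q(x)\phi\Delta/n+\tilde O(\epsilon^3)$.
- The shift $\epsilon\eta t_0$ changes the Gaussian measure of a centred ball by $\tilde O(\epsilon^4)$. So the leading term contributes $\mathrm EP_q\{x(1+\eta')\}+\tilde O(\epsilon^3)$, with $Z_3$ standard normal.

By (11), $\mathrm E\eta'=\iota_\phi\sigma\delta/n+o(n^{-1})$ and $\mathrm E\eta'^2=2\sigma/n+o(n^{-1})$. Substitution in (9) gives the three expansions.

*Step 4: the range of $\delta$.* Only the gamma family needs attention. The integral representation of the trigamma function, followed by integration by parts, gives

$$
a''(-t)=2\int_0^\infty e^{-tv}v\theta(v)\,dv,\qquad
t\,a'''(-t)=2\int_0^\infty e^{-tv}\{2v\theta(v)+v^2\theta'(v)\}\,dv .
$$

By Lemma A.1, $0<v\theta'<\theta$ for $v>0$. So $2<\kappa<3$, and $0<\delta<2/3$. The same formulae show that $\sigma\to1$ and $\delta\to2/3$ as $\phi\to0$.

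Since $\sigma\delta>0$, the inequality $|\mathcal E^\ddagger|<|\mathcal E^*|$ is equivalent to $2\mathcal E^*>\sigma\delta$, which is (5). The last assertion follows by letting $\phi\to0$, because $x>q-2/3$ when $\alpha\le1/2$. ∎

### Derivation for Example 4.1

By rescaling, take $\mu=1$. With $\phi$ known, equation (2) reads $\bar Y=\tilde\mu-\epsilon^2/(2\tilde\mu)$ for mean BR, and $\bar Y=\tilde\mu$ for median BR.

In both cases $\epsilon T=\tilde\mu\log\tilde\mu$, so that $\tilde\mu=1+\epsilon T-\epsilon^2T^2/2+2\epsilon^3T^3/3+O(\epsilon^4)$. The standard normal variable $Z=(\bar Y-1)/\epsilon$ therefore satisfies

$$
Z=T-\epsilon(T^2+b)/2+\epsilon^2(2T^3/3+bT/2)+O(\epsilon^3),
$$

with $b=1$ for mean BR and $b=0$ for median BR. Evaluating the normal distribution function at the images of $T=\pm\sqrt x$ gives $\Delta=(x+b)^2/4-4x/3-b$, as stated.

### Proof of Theorem 4.2

By Theorem 4.1 we may take $\phi$ known. The expansion is organized as a combination of chi-squared distributions, as is customary (Hayakawa, 1977).

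*Step 1: the joint density.* Let $\gamma=0$ for mean BR. For median BR let $\gamma=X_0u$, with $u$ computed from $X_0$. In both cases $H\gamma=\gamma$. Put

$$
b=h/2+\gamma,\qquad J=I-H,\qquad \omega=X_0(\tilde\beta-\beta)/\epsilon,\qquad e_i=\bar Y_i/\tilde\mu_i .
$$

Equation (2) says that $e=\mathbf 1+\epsilon z-\epsilon^2b$ for some $z$ with $Hz=0$. The Wald statistic is $\omega^\top G\omega$.

The variables $\xi_i=\log(\bar Y_i/\mu_i)=\log e_i+\epsilon\omega_i$ have joint density proportional to $\exp\{\epsilon^{-2}\sum_i(\xi_i-e^{\xi_i})\}$. Let the columns of $O$ be an orthonormal basis of the column space of $X_0$. The Jacobian of $(\omega,z)\mapsto\xi$ is proportional to $\det\{O^\top\mathrm{diag}(e)O\}/\prod_ie_i$.

Up to a constant, the log-density of $(\omega,z)$ is therefore

$$
\sum_i\left\{\frac{\log e_i-e_i}{\epsilon^2}+\epsilon b_i\omega_i-e_i\frac{e^{\epsilon\omega_i}-1-\epsilon\omega_i}{\epsilon^2}-\log e_i\right\}+\log\det\{O^\top\mathrm{diag}(e)O\}.
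$$

On $|\omega|+|z|\le\log(1/\epsilon)$, this expands as

$$
\text{const}-\tfrac12|\omega|^2-\tfrac12|z|^2+\epsilon(Q_1+Q_2)+\epsilon^2Q_3+\tilde O(\epsilon^3),
$$

where

$$
\begin{aligned}
Q_1&=\sum_i(b_i\omega_i-\omega_i^3/6),\\
Q_2&=\sum_i\{z_i^3/3+(3h_i/2-1)z_i-z_i\omega_i^2/2\},\\
Q_3&=\sum_i(b_i\omega_i^2/2-\omega_i^4/24-z_i\omega_i^3/6)+\text{a polynomial in }z .
\end{aligned}
$$

The term of order $\epsilon$ is odd, so it does not affect the coverage. The coefficient of $\epsilon^2$ in the coverage is $\mathrm E(Q;\ \omega^\top G\omega\le x)$. Here $\omega\sim N(0,H)$ and $z\sim N(0,J)$ are independent, and $Q$ is $Q_3+(Q_1+Q_2)^2/2$ centred to have mean zero.

*Step 2: evaluation.* The Laplace–Stieltjes transform of this coefficient, as a function of $x$, is

$$
\mathrm E(Qe^{-s\omega^\top G\omega})=(1+2s)^{-q/2}\,\mathrm E_\tau Q,\qquad \tau=(1+2s)^{-1}-1,
$$

where $\omega\sim N(0,H+\tau G)$ under $\mathrm E_\tau$.

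Write $\equiv$ for equality up to terms free of $\tau$. We have $\mathrm E_\tau Q_1Q_2=0$, and the Gaussian moment formulae give

$$
\begin{aligned}
\mathrm E_\tau Q_3&\equiv\tfrac12\tau\gamma^\top g-\tfrac18\tau^2g^\top g,\\
\tfrac12\mathrm E_\tau Q_1^2&=\tfrac12(\gamma-\tau g/2)^\top(H+\tau G)(\gamma-\tau g/2)+\tfrac1{12}\sum_{i,j}(H_{ij}+\tau G_{ij})^3,\\
\tfrac12\mathrm E_\tau Q_2^2&\equiv\tfrac18\tau^2g^\top Jg+\tfrac14\sum_{i,j}J_{ij}(H_{ij}+\tau G_{ij})^2 .
\end{aligned}
$$

The last line uses the fact that $\sum_i\{z_i^3/3+(3h_i/2-1)z_i\}$ has covariance $Jh/2$ with $z$. Adding the three lines, and using $\mathrm E_0Q=0$,

$$
\mathrm E_\tau Q=(B_1+\tfrac12\gamma^\top G\gamma)\,\tau+(B_2-\tfrac12\gamma^\top Gg)\,\tau^2+B_3\tau^3.\tag{12}
$$

Now $(1+2s)^{-q/2}\tau^j$ is the transform of the $j$th forward difference of the sequence $P_q,P_{q+2},\dots$. For $j=1,2,3$, that difference at $x$ is $-2xf_q(x)/q$ multiplied, respectively, by

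$$
1,\qquad t-1,\qquad \Upsilon=\frac{q+2}{q+4}t^2-2t+1 .
$$

Taking $\gamma=0$ gives the formula in (6).

*Step 3: positivity.* For any positive semidefinite matrix $S$, we have $\sum_{i,j}H_{ij}S_{ij}\le\mathrm{tr}\,S$, and the same holds with $G$ in place of $H$. Entrywise products of $H$ and $G$ are positive semidefinite, by Schur's product theorem. Hence

$$
\sum_{i,j}H_{ij}^2G_{ij}\le h^\top g,\qquad 0\le\sum_{i,j}G_{ij}^3\le g^\top g .
$$

Also $0\le g^\top Gg\le g^\top g$. Since $H-G$ is a projection, $h_i\ge g_i\ge0$. It follows that

$$
B_1\ge\tfrac14g^\top g,\qquad 0\le B_3\le\tfrac5{24}g^\top g .
$$

The expression in braces in (6) is therefore at least $g^\top g\,\{t/4+\tfrac5{24}\min(0,\Upsilon)\}$. This is positive, because $g\neq0$, $t>0$ and

$$
\frac t4+\frac5{24}\Upsilon\ge\frac t4+\frac5{24}\left(\frac35t^2-2t+1\right)=\frac{3t^2-4t+5}{24}>0 .
$$

The remaining claims of (i) follow from Theorem 4.1, since $0<\delta\le2/3$.

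*Step 4: median BR.* For $\psi=\beta_j$ we have $G=ss^\top$. Put $S_3=\sum_is_i^3$. For this model the factor in braces in the definition of $u_j$ is $-1/6$, so

$$
s^\top\gamma=u_j/(\Sigma_0)_{jj}^{1/2}=-S_3/6,\qquad s^\top g=S_3 .
$$

By (12), the expression in braces in (6) increases by

$$
\frac{S_3^2}{72}+\frac{S_3^2}{12}\left(\frac x3-1\right)=\frac{S_3^2(2x-5)}{72}.
$$

This gives the formula in (ii).

Finally, let $X_0$ have first row $(1,0)$ and all other rows $(0,1)$, and let $\psi=\beta_1$. Then $S_3=1$, and

$$
\mathcal E^\dagger-\mathcal E^*=\phi k(2x-5)/36-\sigma\delta .
$$

If $x>5/2$, this is positive for all large $k$. ∎

## References

Berg, C. and Pedersen, H. L. (2006). The Chen–Rubin conjecture in a continuous setting. *Methods and Applications of Analysis* 13, 63–88.

Di Caterina, C. and Kosmidis, I. (2019). Location-adjusted Wald statistics for scalar parameters. *Computational Statistics & Data Analysis* 138, 126–142.

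Firth, D. (1993). Bias reduction of maximum likelihood estimates. *Biometrika* 80, 27–38.

Hayakawa, T. (1977). The likelihood ratio criterion and the asymptotic expansion of its distribution. *Annals of the Institute of Statistical Mathematics* 29, 359–378.

Jørgensen, B. (1997). *The Theory of Dispersion Models*. Chapman & Hall.

Kenne Pagui, E. C., Salvan, A. and Sartori, N. (2017). Median bias reduction of maximum likelihood estimates. *Biometrika* 104, 923–938.

Kosmidis, I., Kenne Pagui, E. C. and Sartori, N. (2020). Mean and median bias reduction in generalized linear models. *Statistics and Computing* 30, 43–59. Numbering follows arXiv:1804.04085.

Lyon, R. F. (2026). On the median of the beta distribution in relation to the median of the gamma distribution. arXiv:2610.39202.

Pinelis, I. (2011). Monotone tail and moment ratio properties of Student's family of distributions. arXiv:1101.3289.

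Pinelis, I. (2021). Monotonicity properties of the gamma family of distributions. *Statistics & Probability Letters* 171, 109027.

Vargas, T. M., Ferrari, S. L. P. and Lemonte, A. J. (2014). Improved likelihood inference in generalized linear models. *Computational Statistics & Data Analysis* 74, 110–124.

Wallace, D. L. (1959). Bounds on normal approximations to Student's and the chi-square distributions. *Annals of Mathematical Statistics* 30, 1121–1130.

Watson, G. N. (1959). A note on gamma functions. *Edinburgh Mathematical Notes* 42, 7–9.
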